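\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{opr}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}\newcommand{\cZ}{\mathcal Z}
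\newcommand{\bA}{\mathbb A}\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}\newcommand{\bI}{\mathbb I}
\newcommand{\bK}{\mathbb K}
\newcommand{\bb}{\mathbf b}\newcommand{\bk}{\mathbf k}
\newcommand{\bfE}{\mathbf E}
\newcommand{\op}{\mathsf{op}}\newcommand{\id}{\mathrm{id}}
\newcommand{\Sect}{\mathsf{Sect}}\newcommand{\DSect}{\mathsf{DSect}}
\newcommand{\Seg}{\mathsf{Seg}}\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Nat}{\mathsf{Nat}}\newcommand{\Fill}{\mathsf{Fill}}
\newcommand{\Alg}{\mathsf{Alg}}\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\Lat}{\mathrm{Lat}}\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Map}{\mathrm{Map}}

\title{Segal sections beyond model opfibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balzin proved that the Segal sections of a family of model categories model the
higher-categorical sections of its localisation, provided that the transition
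functors preserve fibrations and trivial fibrations. We remove this hypothesis.
It is enough, for instance, that the transition functors preserve weak
equivalences, or that they preserve cofibrant objects and weak equivalences
between them; the fibres are arbitrary model categories. As a consequence, Segal
sections give strict models for both algebras and coalgebras over any small
infinity-operad in any symmetric monoidal model category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Sections and strict models}
Let $\Gamma$ be the category of finite sets and partially defined maps. A
symmetric monoidal category $\cM$ determines an opfibration
$\cM^\otimes\to\Gamma$, whose fibres are the powers of $\cM$ and whose transition
functors are made of tensor products. Commutative algebras in $\cM$ are the
sections that are cocartesian along the inert maps, and the algebras of
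\cite{HA} are defined by the same recipe.

More generally, let $\cE\to\cC$ be an opfibration whose fibres carry weak
equivalences preserved by the transition functors $f_!$. Inverting them gives a
cocartesian fibration $L\cE\to\cC$ \cite{HIN}. For a set $\cS$ of maps of $\cC$,
one would like to describe the infinity-category $\Sect_\cS(\cC,L\cE)$ of sections
cocartesian along $\cS$ by means of strictly commuting diagrams in the fibres
of $\cE$.

Sometimes the ordinary sections of $\cE$ are enough. For families of model
categories and Quillen adjunctions this was proposed by Hirschowitz and Simpson
\cite{HS} and proved by Balzin \cite{BALR} and, in the simplicial combinatorial
case, by Harpaz \cite{HAR}. The paper \cite{BALR} also covers certain other
families over Reedy categories. For algebras there are rectification theorems,
which need admissibility and flatness hypotheses \cite{HA,PAS}. In general,
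ordinary sections give the wrong answer. Commutative dg-algebras in positive
characteristic are one example. Coalgebras in the usual categories of spectra are
another \cite{PES,PER}. A rectification theorem for coalgebras was recently proved
by Petersen, Roca i Lucio and Yalin \cite{PRY}; it concerns cofibrant dg-operads
and chain complexes over a field.

\subsection*{Segal sections}
The derived, or Segal, sections of Balzin \cite{BALD,BAL} replace the structure
map $f_!X(c)\to X(c')$ of a section by a span
\[
f_!X(c)\xleftarrow{\ \sim\ }X(c\xrightarrow{f}c')\longrightarrow X(c'),
\]
with further objects attached to the longer strings of maps of $\cC$. They form an
ordinary category with weak equivalences, $\DSect_\cS(\cC,\cE)$. The comparison
theorem of \cite[\S3.1]{BAL} says that this category has the expected localisation
for a \emph{model opfibration}: a family of model categories whose transition
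functors preserve fibrations and trivial fibrations.

This hypothesis holds for cartesian products and for the tensor product of
complexes over a field. It is not, however, one of the axioms of a monoidal model
category, and it fails for complexes of abelian groups: tensor a projective
resolution of $\mathbb Z/2$ with $\mathbb Z/2$. Our purpose is to show that the
comparison theorem does not need it.

\subsection*{Summary of results}
We work with \emph{ample opfibrations} (Definition \ref{defampleop}). Each fibre
$\cE(c)$ of such an opfibration is an ample subcategory of a model category
$\cM(c)$. For example, it may consist of all objects, or of the cofibrant, the
fibrant or the bifibrant ones, and the choice may vary with $c$. The only condition
on the functors $f_!:\cE(c)\to\cE(c')$ is that they preserve weak equivalences. The
model categories need not be proper, simplicial or cofibrantly generated. We also
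allow sections over an infinity-category $\cB$ mapping to $\cC$. The following
combines Theorem \ref{thmmain} and Corollary \ref{corpres}.

\begin{introthm}\label{intromain}
Let $\cE\to\cC$ be an ample opfibration, $\cB$ a small infinity-category over
$\cC$, and $\cS$ a set of maps of $\cB$. There is an equivalence
\[
L\DSect_\cS(\cB,\cE)\simeq\Sect_\cS(\cB,L\cE),
\]
compatible with base change in $\cB$.

Both sides are presentable if the $\cM(c)$ are combinatorial, the transition
functors are restrictions of accessible functors, and the transition functors of
$L\cE$ along $\cS$ preserve limits.
\end{introthm}

The theorem of \cite{BAL} is the case where $\cB=\cC$ and $\cE$ consists of the
fibrant objects of a model opfibration (Remark \ref{rembalzin}). A condition on the
fibres is necessary: the statement can fail when $\cE(c)$ merely contains all
fibrant objects and has the same localisation as $\cM(c)$
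(Remark \ref{remcounter}).

Theorem \ref{intromain} applies to every symmetric monoidal model category, and
also to its opposite. The next result is part of Theorem \ref{thmalg}.

\begin{introthm}\label{introalg}
Let $\cM$ be a symmetric monoidal model category, and let $\cV\subset\cM$ consist
of the objects that are cofibrant or receive a trivial cofibration from the unit.
For every small infinity-operad $\cO^\otimes$, with set of inert maps $In$,
\begin{align*}
\Alg_\cO(L\cM)&\simeq L\DSect_{In}(\cO^\otimes,\cV^\otimes),\\
\Coalg_\cO(L\cM)&\simeq L\DSect_{In}(\cO^\otimes,(\cV^\op)^\otimes)^\op .
\end{align*}
\end{introthm}

Thus $\mathrm E_n$-algebras and $\mathrm E_n$-coalgebras, $1\le n\le\infty$, can be
described by strict diagrams of symmetric spectra, or of complexes over any
commutative ring, using only the given tensor product and weak equivalences. These
models are of a different kind from those of \cite{PAS,PRY}. We do not assert that
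strict operad actions suffice, and we do not put a model structure on Segal
sections.

\subsection*{The method}
The proof in \cite{BAL} builds an auxiliary Quillen presheaf $\bfE$ and applies
\cite{BALR} to it. In our generality even the fibres of $\bfE$ can have the wrong
localisation (Remark \ref{remproper}). We strictify sections directly, one simplex
at a time, by a Reedy induction in the spirit of \cite{HS,BALR}. The difficulty is
that the matching objects need not be homotopy limits. The key point
(Lemmas \ref{lmhorn} and \ref{lmkey}) is that the Segal condition makes the limits
over certain horns into towers of trivial fibrations. The values of the transition
functors enter only into the bases of these fibrations, and so do not have to be
fibrant.

To pass from objects to infinity-categories, we strictify whole diagrams of
sections indexed by categories of simplices. This use of categories of simplices is
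familiar from the theory of frames \cite{KS,LEN}. The scheme of lifting such
diagrams, and comparing two lifts by a relative version of the same construction,
is also used by Maruyama \cite{MAR} for models of type theory.

\subsection*{Organisation of the paper}
Section \ref{secprelim} contains a criterion for localisations and the formal part
of Reedy induction. Section \ref{secsegal} introduces ample opfibrations and
studies the matching objects of their Segal sections. Theorem \ref{intromain} is
proved in Section \ref{seccomp}, and Theorem \ref{introalg} in
Section \ref{secalg}.

\section{Replacements and Reedy induction}\label{secprelim}

\subsection{Preliminaries}
Infinity-categories are quasicategories, and categories are identified with their
nerves. A functor $\cK\to\cK'$ is a \emph{localisation} along a set of maps $W$ if,
for every $\cZ$, it identifies $\Fun(\cK',\cZ)$ with the full subcategory of
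$\Fun(\cK,\cZ)$ of functors inverting $W$. The letter $L$ denotes localisation
along weak equivalences.

Model categories are only required to have finite limits and colimits, and their
factorisations need not be functorial. Large categories are treated as small ones
in a bigger universe. They may be used as indexing categories, since our inductive
constructions involve only finite limits and colimits.

A diagram $Y$ on a finite poset is \emph{Reedy fibrant} if all the maps
$Y(j)\to\varprojlim_{l>j}Y(l)$ are fibrations, and \emph{Reedy cofibrant} if all
the maps $\varinjlim_{l<j}Y(l)\to Y(j)$ are cofibrations. We use the following
known facts and their duals.

\begin{prop}\label{propmodel}
Let $\cM$ be a model category and $\lambda:\cM\to L\cM$ its localisation.
\begin{enumerate}
\item The maps inverted by $\lambda$ are exactly the weak equivalences.
\item The pullback of a weak equivalence between fibrant objects along a fibration
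is a weak equivalence.
\item The limit of a Reedy fibrant diagram on a finite poset is fibrant and is
preserved by $\lambda$. An objectwise weak equivalence of such diagrams induces a
weak equivalence of limits.
\item For fibrant $Q$, the functor $\cM/Q\to(L\cM)_{/\lambda Q}$ is a localisation
along the weak equivalences.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) and (2) see \cite[Theorem 8.3.10, Proposition 13.1.2]{HIR}, and for (4) see
\cite[Corollary 7.6.13]{CIS}. By \cite[Proposition 7.5.6]{CIS}, $\lambda$ preserves
the terminal object and the pullback squares of fibrant objects in which one leg is
a fibration. This gives (3) by induction on the size of the poset, removing a
minimal element at each step.
\end{proof}

\subsection{A criterion for localisations}

\begin{ntn}
The \emph{simplicial replacement} of an infinity-category $\cK$ is the ordinary
category $\bK=(\Delta/\cK)^\op$; we always denote it by the corresponding
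blackboard letter. Its objects are the simplices $\bk:\Delta^n\to\cK$, and each
$a:[m]\to[n]$ gives a map $\bk\to a^*\bk$. We write $\bk_{\le m}$ and $\bk_{\ge m}$
for the faces spanned by the vertices $k_0,\dots,k_m$ and $k_m,\dots,k_n$. The maps
$\bk\to\bk_{\le m}$ are called \emph{Segal maps}. The first vertex map
$h_\cK:\bK\to\cK$, $\bk\mapsto k_0$, is strictly natural in $\cK$.
\end{ntn}

\begin{prop}[Joyal]\label{propjoyal}
The functor $h_\cK$ is a localisation along the Segal maps.
\end{prop}

\begin{proof}
By \cite[Theorem 1.3]{STE}, applied to $\cK^\op$, it is a localisation along the
maps $\bk\to a^*\bk$ with $a(0)=0$. Such a map commutes with the Segal maps to
$k_0$, so any functor inverting the Segal maps inverts it.
\end{proof}

\begin{prop}\label{propcrit}
Let $\Phi:\cA\to\cD$ be a functor from a category to an infinity-category, and call
a map of $\cA$ a weak equivalence if $\Phi$ inverts it. Assume that
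\begin{enumerate}
\item there is $X:\bD\to\cA$ with $\Phi X\simeq h_\cD$;
\item any two functors $X_0,X_1:\bA\to\cA$ with $\Phi X_0\simeq\Phi X_1$ are
connected by a zigzag of natural weak equivalences.
\end{enumerate}
Then the induced functor $\bar\Phi:L\cA\to\cD$ is an equivalence.
\end{prop}

\begin{proof}
Let $\lambda:\cA\to L\cA$ be the localisation. The functor $X$ sends Segal maps to
weak equivalences, so $\lambda X\simeq sh_\cD$ for some $s:\cD\to L\cA$. From
$\bar\Phi sh_\cD\simeq h_\cD$ we get $\bar\Phi s\simeq\id$.

Let $\Phi_*:\bA\to\bD$ be induced by $\Phi$. We have
$\Phi X\Phi_*\simeq h_\cD\Phi_*=\Phi h_\cA$, so (2) applies to $X\Phi_*$ and
$h_\cA$. Hence
\[
\lambda h_\cA\simeq\lambda X\Phi_*\simeq s\Phi h_\cA\simeq s\bar\Phi\lambda h_\cA .
\]
Precomposition with $\lambda h_\cA$ is fully faithful, so $s\bar\Phi\simeq\id$.
\end{proof}

\subsection{Adding one object}

Call a Reedy category $(\cR,\cR_-,\cR_+)$ \emph{locally finite} if all the
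categories $\cR_+/d$ and $d/\cR_-$ are finite posets. Removing $\id_d$ from them
gives the latching and matching posets $\Lat(d)$ and $\Mat(d)$. Every simplicial
replacement $\bK$ is locally finite, with the face maps as $\bK_-$ and the
degeneracies as $\bK_+$. A product of two locally finite Reedy categories is
locally finite.

A full subcategory of $\cR$ is \emph{closed} if, together with $d$, it contains the
objects appearing in $\Lat(d)$ and $\Mat(d)$. An \emph{elementary extension} is a
pair $\cR'\subset\cR''$ of closed subcategories that differ by one object. One can
pass from any closed subcategory to $\cR$ by a transfinite sequence of elementary
extensions, adding the missing objects in order of degree.

\begin{lemma}\label{lmpushout}
Let $\cR'\subset\cR''$ be an elementary extension with new object $d$, and put
$A=\Lat(d)$, $B=\Mat(d)$. The square
\[
\begin{array}{ccc}
A\star B&\longrightarrow&\cR'\\
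\downarrow&&\downarrow\\
A\star\{d\}\star B&\longrightarrow&\cR''
\end{array}
\]
is a pushout of categories and a homotopy pushout for the Joyal model structure.
\end{lemma}

\begin{proof}
The first assertion is classical Reedy induction \cite[\S15.2]{HIR}. With
$A'=\cR'/d$ and $B'=d/\cR'$ in place of $A$ and $B$, the second is
\cite[Proposition A.2.9.14]{HTT}. The Reedy factorisation gives a left adjoint to
$A\subset A'$ and a right adjoint to $B\subset B'$. These inclusions are therefore
right and left anodyne, respectively. By \cite[Lemma 2.1.2.3]{HTT}, the
pushout-join of two monomorphisms is inner anodyne if the first is right anodyne or
the second is left anodyne. Hence
\begin{align*}
(A'\star B)\cup(A\star\{d\}\star B)&\subset A'\star\{d\}\star B,\\
(A'\star B')\cup(A'\star\{d\}\star B)&\subset A'\star\{d\}\star B'
\end{align*}
are inner anodyne, and our square is a pasting of three homotopy pushouts.
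\end{proof}

\begin{opr}
Let $\pi:\cG\to\cD$ be an inner fibration over an ordinary category, and let $A,B$
be categories. Let $u:A\star B\to\cG$ be a diagram and $v:A\star[0]\star B\to\cD$
an extension of $\pi u$. The infinity-category of \emph{fillers} $\Fill(u)$ has as
$m$-simplices the maps $A\star[m]\star B\to\cG$ that extend $u$ and lie over the
composite of $v$ with the collapse of $[m]$. The image of $[0]$ under a filler is
its \emph{centre}. When no $\pi$ is specified, $\cD$ is a point.
\end{opr}

In other words, $\Fill(u)$ is the fibre over $v$ of the map of two-sided slices
$\cG_{A/\,/B}\to\cD_{A/\,/B}$. Projections from slices are conservative, so a map
of fillers is an equivalence as soon as it is one on centres.

\begin{lemma}\label{lmtransport}
Let $u:A\star(B\times[1])\to\cG$ send each edge $\{b\}\times[1]$ to a
$\pi$-cartesian edge, and fix an extension $v$ of $\pi u$ as above. Let $u_\epsilon$
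be the restriction of $u$ to $A\star(B\times\{\epsilon\})$. Then both restrictions
\[
\Fill(u_0)\longleftarrow\Fill(u)\longrightarrow\Fill(u_1)
\]
are trivial fibrations. For each $b\in B$, the resulting equivalence respects the
property that the edge from the centre to $b$ is $\pi$-cartesian.
\end{lemma}

\begin{proof}
We need $\pi$ to have the right lifting property against the pushout-join of
$A\star\partial\Delta^m\subset A\star\Delta^m$ with
$B\times\{\epsilon\}\subset B\times[1]$. For $\epsilon=0$ the second inclusion is
left anodyne, so the pushout-join is inner anodyne.

For $\epsilon=1$, the standard decomposition of prisms builds $B\times[1]$ from
$B\times\{1\}$ by filling horns $\Lambda^p_k\subset\Delta^p$ with $0<k\le p$, where
for $k=p$ the last edge is of the form $\{b\}\times[1]$. The pushout-join of
$\partial\Delta^r\subset\Delta^r$ with such a horn is
$\Lambda^{r+1+p}_{r+1+k}\subset\Delta^{r+1+p}$. This is either an inner horn or a
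right horn whose last edge goes to a $\pi$-cartesian edge. In both cases the lift
exists.

For the last assertion, consider the triangle formed by the centre, $(b,0)$ and
$(b,1)$. Its second edge is cartesian, so the first is cartesian if and only if the
composite is \cite[Proposition 2.4.1.7]{HTT}.
\end{proof}

\section{Segal sections of ample opfibrations}\label{secsegal}

\subsection{Ample opfibrations}

\begin{opr}\label{defample}
A full subcategory $\cM^\circ$ of a model category $\cM$ is \emph{ample} if it
contains every object $Z$ that satisfies both of the following conditions.
\begin{enumerate}
\item[(A1)] $Z$ is cofibrant, or there is a trivial cofibration $X\to Z$ with
$X\in\cM^\circ$.
\item[(A2)] $Z$ is fibrant, or there is a trivial fibration $Z\to Y$ with
$Y\in\cM^\circ$.
\end{enumerate}
\end{opr}

The subcategories of all, of cofibrant, of fibrant and of bifibrant objects are
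ample. Ampleness is preserved by finite products and by passing to opposites.

\begin{lemma}\label{lmample}
Let $\cM^\circ\subset\cM$ be ample, let $\cA\subset\cM$ be a full subcategory closed
under weak equivalences, and put $\cA^\circ=\cA\cap\cM^\circ$. Then
$\iota:L\cA^\circ\to L\cA$ is an equivalence. In particular $L\cM^\circ\simeq L\cM$.
\end{lemma}

\begin{proof}
The usual Reedy factorisations of diagrams $\bA\to\cM$ give a zigzag
$h_\cA\to R\leftarrow R'$. Here the first map is an objectwise trivial cofibration,
the second is an objectwise weak equivalence, $R$ has fibrant values and $R'$ has
bifibrant values. In particular $R'$ takes values in $\cA^\circ$.

Every map of $\cA$ is the image of a map of $\bA$. By Proposition \ref{propjoyal},
$\bA\to L\cA$ is therefore a localisation along the maps that $h_\cA$ sends to weak
equivalences. So $R'$ induces $s:L\cA\to L\cA^\circ$, and the zigzag shows that
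$\iota s\simeq\id$. On the simplicial replacement of $\cA^\circ$, the whole zigzag
takes values in $\cA^\circ$ by ampleness. This shows that $s\iota\simeq\id$.
\end{proof}

\begin{opr}\label{defampleop}
An \emph{ample opfibration} is an opfibration $\cE\to\cC$ over a small category,
together with a realisation of each fibre $\cE(c)$ as an ample subcategory of a
model category $\cM(c)$, such that the transition functors $f_!:\cE(c)\to\cE(c')$
preserve weak equivalences.
\end{opr}

We choose the transition functors so that $\id_!=\id$. The \emph{transpose
fibration} $\cE^\top\to\cC^\op$ has the same fibres as $\cE$. For $f:c\to c'$, a map
of $\cE^\top$ from $x\in\cE(c')$ to $y\in\cE(c)$ over $f$ is a map $x\to f_!y$ in
$\cE(c')$. It is \emph{weakly cartesian} if $x\to f_!y$ is a weak equivalence.
Weakly cartesian maps are closed under composition.

\subsection{Derived sections and their reduced form}

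From now on we fix an ample opfibration $\cE\to\cC$, a small infinity-category $\cB$
with a functor $q:\cB\to\cC$, and a set $\cS$ of edges of $\cB$.

We first spell out the definition of \cite[\S2]{BAL}. For an $n$-simplex $\bb$ of
$\cB$, let $\bfE(\bb)$ be the category of diagrams $X_n\to\dots\to X_0$ in
$\cE^\top$ lying over $q\bb$. Restriction of diagrams makes these categories into an
opfibration $\bfE\to\bB$, whose sections are called \emph{presections}.
Equivalently, let $\bB_*$ be the category of pairs $(\bb,i)$ with
$0\le i\le\dim\bb$, in which a map $(\bb,j)\to(a^*\bb,i)$ is a map $a$ of $\Delta$
with $a(i)\le j$. A presection is then a functor $\bB_*\to\cE^\top$ lying over
$(\bb,i)\mapsto q(b_i)$.

\begin{opr}\label{defder}
A presection $X$ is a \emph{derived section} if all the maps
\[
X(\bb,i)\longrightarrow X(\bb_{\le m},\min(i,m))
\]
are weakly cartesian. It is \emph{$\cS$-locally constant} if moreover
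$X(\bb,i)\to X(\bb_{\ge1},i-1)$ is a weak equivalence whenever $i\ge1$ and the edge
$b_0\to b_1$ lies in $\cS$. Such presections form a category
$\DSect_\cS(\cB,\cE)$, with objectwise weak equivalences.
\end{opr}

The first condition says that $X(\bb)\to\alpha^*X(\bb_{\le m})$ is a weak
equivalence for every Segal map $\alpha:\bb\to\bb_{\le m}$. Here $\alpha^*$ is the
right adjoint of restriction, which prolongs a diagram by cartesian maps.

It is convenient to keep only the last term of each $X(\bb)$, which leads to the
earlier form of the definition, from \cite{BALD}. Let $t:\bB\to\cC^\op$ send an
$n$-simplex $\bb$ to $q(b_n)$.

\begin{opr}\label{defred}
A \emph{reduced Segal section} is a functor $X:\bB\to\cE^\top$ over $t$ that sends
Segal maps to weakly cartesian maps. It is \emph{$\cS$-locally constant} if
$X(\bb)\to X(\bb_{\ge1})$ is a weak equivalence whenever $b_0\to b_1$ lies in $\cS$.
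Such functors form a category $\Seg_\cS(\cB,\cE^\top)$, with objectwise weak
equivalences.
\end{opr}

We omit $\cS$ from the notation when it is empty.

\begin{lemma}\label{lmreduced}
Restriction along $\iota:\bB\to\bB_*$, $\bb\mapsto(\bb,\dim\bb)$, induces an
equivalence $L\DSect_\cS(\cB,\cE)\simeq L\Seg_\cS(\cB,\cE^\top)$.
\end{lemma}

\begin{proof}
Define $\rho:\bB_*\to\bB$ by $\rho(\bb,i)=\bb_{\le i}$. This is a functor because a
map $a$ with $a(i)\le j$ restricts to $[i]\to[j]$. Both $\iota$ and $\rho$ lie over
$\cC^\op$, and $\iota^*$ and $\rho^*$ carry the conditions of one definition to
those of the other. We have $\rho\iota=\id$. The maps
$(\bb,i)\to(\bb_{\le i},i)$ form a transformation $\id\to\iota\rho$ lying over
identities. For a derived section $X$, the induced map $X\to\rho^*\iota^*X$ is a
weak equivalence, by Definition \ref{defder} with $m=i$.
\end{proof}

\begin{rem}\label{rembalzin}
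Let $\cM\to\cC$ be a model opfibration and $\cM_f\to\cC$ the subopfibration of
fibrant objects, as in \cite[\S3.1]{BAL}. By Ken Brown's lemma, $\cM_f$ is an ample
opfibration. The category $\DSect_\cS(\cC,\cM)$ of \cite{BAL} allows non-fibrant
values and is defined using the right derived functor of $\alpha^*$. Since
$\alpha^*$ preserves weak equivalences between objectwise fibrant diagrams, our
$\DSect_\cS(\cC,\cM_f)$ is its subcategory of objectwise fibrant members.

In the model structure on presections of \cite[\S2.1]{BAL}, fibrant objects are
objectwise fibrant and trivial fibrations are objectwise trivial fibrations. The
objectwise fibrant presections therefore form an ample subcategory. By
Lemma \ref{lmample}, the two categories of derived sections have the same
localisation.
\end{rem}

\begin{rem}\label{remproper}
Let $\cB=\cC=[1]$, let $\cE(0)$ be a point and $\cE(1)=\cM$ a model category, and
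let the transition functor select an object $Y$. Then $\bfE(0\to1)=\cM/Y$. If $\cM$
is not right proper, there is a $Y$ for which $L(\cM/Y)\to(L\cM)_{/Y}$ is not an
equivalence \cite[\S2]{REZ}. So, unlike in \cite{BAL}, the construction
$\cE\mapsto\bfE$ does not commute with localisation.
\end{rem}

\subsection{Matching objects}\label{subsecmatch}

This subsection takes place in a single model category $\cM$. Fix $n\ge0$ and a
finite poset $K$ with a least element $k_0$. Let $J$ be the poset of pairs $(k,T)$
with $k\in K$ and $\emptyset\ne T\subset[n]$, where
\[
(k,T)\le(k',T')\quad\text{if } k\le k'\text{ and }T\supset T'.
\]
Its least element is $o=(k_0,[n])$. Call $j=(k,T)$ \emph{anchored} if $n\in T$, and
\emph{long} if it is anchored and $|T|\ge2$. For long $j$ put
\[
\tau j=(k,T\setminus\{n\}),\qquad
\partial j=(k,T\setminus\{\min T\}),\qquad
H_j=J_{>j}\setminus\{\partial j\}.
\]
The element $\partial j$ is anchored and is minimal in $J_{>j}$. Thus the
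\emph{horn} $H_j$ is an upper set, and it contains $\tau j$.

We write $Y[U]$ for the limit of a diagram $Y$ over an upper set $U$, and put
$M_jY=Y[J_{>j}]$. For two upper sets we have
$Y[U\cup V]=Y[U]\times_{Y[U\cap V]}Y[V]$. In particular, for long $j$,
\begin{equation}\label{eqmatch}
M_jY=Y[H_j]\times_{M_{\partial j}Y}Y(\partial j).
\end{equation}

\begin{opr}
A diagram $Y:U\to\cM$ on an upper set $U\subset J$ is \emph{special} if
\begin{enumerate}
\item $Y(j)\to M_jY$ is a fibration for every anchored $j\in U$;
\item $Y(j)\to Y(\tau j)$ is a weak equivalence for every long $j\in U$.
\end{enumerate}
\end{opr}

No fibrancy is required at the elements that are not anchored. These are the places
where transition functors will be applied.

\begin{lemma}\label{lmhorn}
Let $j$ be long.
\begin{enumerate}
\item If $Y$ is special on $J_{>j}$, then $Y[H_j]\to Y(\tau j)$ is a trivial
fibration.
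\item If $Y$ is special on $J_{\ge j}$, then $Y(j)\to Y[H_j]$ is a trivial
fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqmatch}, $M_jY\to Y[H_j]$ is a fibration. So the map in (2) is a
fibration, and (2) follows from (1) by two-out-of-three. We prove (1) by descending
induction, assuming (2) for all long elements greater than $j$.

Write $j=(k,T)$ and $m=\min T$. List as $l_1,\dots,l_r$ the elements $(k',T')>j$
with $\{m,n\}\subset T'$, in such a way that greater elements come earlier. They are
long, and $\partial$ acts on them by removing $m$. An element $(k',T')$ of $H_j$ is
of exactly one of three kinds:
\begin{itemize}
\item $n\notin T'$, and it lies in $J_{\ge\tau j}$;
\item $m,n\in T'$, and it is one of the $l_p$;
\item $n\in T'$ and $m\notin T'$, and it is $\partial l_p$ for a unique $p$.
\end{itemize}
Put $U_p=J_{\ge\tau j}\cup\{l_1,\partial l_1,\dots,l_p,\partial l_p\}$, so that
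$Y[U_0]=Y(\tau j)$ and $U_r=H_j$. The same trichotomy, applied to $l_p$ in place of
$j$, shows that $H_{l_p}\subset U_{p-1}$. Hence
\[
U_p=U_{p-1}\cup J_{\ge l_p},\qquad U_{p-1}\cap J_{\ge l_p}=H_{l_p}.
\]
So the $U_p$ are upper sets, and $Y[U_p]\to Y[U_{p-1}]$ is a pullback of the trivial
fibration $Y(l_p)\to Y[H_{l_p}]$. Composing these maps gives (1).
\end{proof}

A weak equivalence of special diagrams need not induce a weak equivalence of
matching objects. The next lemma is the substitute for this.

\begin{lemma}\label{lmkey}
Let $j$ be anchored, $Y$ special on $J_{>j}$, and $Y'$ special on $J_{\ge j}$. Let
$Y\to Y'|_{J_{>j}}$ be an objectwise weak equivalence. Then the projection
\[
Z_j:=M_jY\times_{M_jY'}Y'(j)\longrightarrow Y'(j)
\]
is a weak equivalence.
\end{lemma}

\begin{proof}
Write $j=(k,T)$ and argue by induction on $|T|$. If $T=\{n\}$, all elements of
$J_{>j}$ are anchored, so both diagrams are Reedy fibrant there. Then
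$M_jY\to M_jY'$ is a weak equivalence between fibrant objects, and
Proposition \ref{propmodel}(2) applies.

Let $j$ be long, and put $H=Y[H_j]$, $H'=Y'[H_j]$. By the induction hypothesis and
two-out-of-three, $Y(\partial j)\to Z_{\partial j}$ is a weak equivalence. Its
source and target are fibrant in $\cM/M_{\partial j}Y$. Base change along
$H\to M_{\partial j}Y$ is a right Quillen functor, so by \eqref{eqmatch} we obtain a
weak equivalence
\[
M_jY\longrightarrow H\times_{M_{\partial j}Y'}Y'(\partial j)=H\times_{H'}M_jY'
\]
between fibrant objects of $\cM/H$. Pull it back along the fibration
$H\times_{H'}Y'(j)\to H\times_{H'}M_jY'$. By Proposition \ref{propmodel}(2), applied
in $\cM/H$, the result is a weak equivalence. It is the first map of
\[
Z_j\longrightarrow H\times_{H'}Y'(j)\longrightarrow H
\longrightarrow Y(\tau j)\longrightarrow Y'(\tau j).
\]
The second map is a trivial fibration by Lemma \ref{lmhorn}(2) for $Y'$, the third
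is one by Lemma \ref{lmhorn}(1) for $Y$, and the fourth is a weak equivalence by
assumption. The composite also factors as $Z_j\to Y'(j)\to Y'(\tau j)$, where the
last map is a weak equivalence. The claim follows.
\end{proof}

\subsection{Bifibrant Segal sections}\label{subsecbif}

Let $I$ be a locally finite Reedy category and put $\cR=I\times\bB$. We write $t$
also for the composite $\cR\to\bB\to\cC^\op$; it sends $\cR_+$ to identities. The
Segal maps of $\cR$ are the pairs of an identity and a Segal map. A \emph{Segal
section over} a closed subcategory $\cR'\subset\cR$ is a functor $X:\cR'\to\cE^\top$
over $t$ that sends Segal maps to weakly cartesian maps. For $\cR'=\cR$ this is the
same as a functor $I\to\Seg(\cB,\cE^\top)$.

\begin{ntn}\label{ntnlocal}
Let $d=(i,\bb)$ with $\bb$ an $n$-simplex, and put $c=t(d)$, $A=\Lat(d)$,
$B=\Mat(d)$. The poset $d/\cR_-$ is the poset $J$ of \S\ref{subsecmatch} for
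$K=i/I_-$, and $B=J_{>o}$.

Suppose that $X$ is defined on the objects appearing in $A$ and $B$. Transporting
its values to the fibre over $c$ gives a diagram
\[
X_d:A\star B\to\cE(c),\qquad X_d(e\to d)=X(e),\qquad
X_d(d\xrightarrow{j}e)=t(j)_!X(e).
\]
The cartesian maps $t(j)_!X(e)\to X(e)$ assemble into a functor
\begin{equation}\label{equ}
u:A\star(B\times[1])\to\cE^\top,\qquad u_0=X_d,\quad u_1=X|_{A\star B}.
\end{equation}
The latching and matching objects $L_dX=\varinjlim_AX_d$ and
$M_dX=\varprojlim_BX_d$ are formed in $\cM(c)$. If $X(d)$ is defined, we extend
$X_d$ by $X_d(o)=X(d)$.
\end{ntn}

By Lemma \ref{lmpushout}, extending the functor $X$ to a new object $d$ amounts to
factoring $L_dX\to M_dX$ through an object of $\cE(c)$. Similarly, extending a
morphism amounts to giving a compatible map of factorisations. We call a Segal
section $X$ \emph{fibrant} if all the maps $X(d)\to M_dX$ are fibrations, and
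\emph{bifibrant} if moreover all the maps $L_dX\to X(d)$ are cofibrations. These
words do not refer to a model structure on sections.

\begin{lemma}\label{lmextend}
Let $\cR'\subset\cR''$ be an elementary extension with new object $d$, and let $X$
be a fibrant Segal section over $\cR'$.
\begin{enumerate}
\item The diagram $X_d|_B$ is special. If $X$ is bifibrant, then $X_d|_A$ is Reedy
cofibrant, and so $L_dX$ is cofibrant.
\item Let $L_dX\to Z\to M_dX$ be a factorisation in $\cM(c)$ whose second map is a
fibration. Assume that $Z$ satisfies \textup{(A1)} for $\cE(c)$ and, if $n\ge1$,
that $Z\to X_d(\tau o)$ is a weak equivalence. Then $Z\in\cE(c)$, and setting
$X(d)=Z$ gives a fibrant Segal section over $\cR''$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $j:d\to e$ is anchored, then $t(j)$ is an identity, and the restriction of
$X_d$ to $J_{\ge j}\cong e/\cR_-$ is $X_e$. So $X_d(j)\to M_jX_d$ is the fibration
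$X(e)\to M_eX$. If $j$ is long, $X_d(j)\to X_d(\tau j)$ is the weak equivalence
attached to the Segal map that removes the last vertex of $e$. Likewise, the
latching map of $X_d|_A$ at $e\to d$ is $L_eX\to X(e)$.

(2) Putting $Z$ at $o$ gives a special diagram on $J$. If $n=0$, it is Reedy
fibrant, so $Z$ is fibrant. If $n\ge1$, then $Z\to X_d(\tau o)$ is a trivial
fibration by Lemma \ref{lmhorn}, and its target lies in $\cE(c)$. In both cases $Z$
satisfies (A2), so $Z\in\cE(c)$. The new non-identity Segal maps have source $d$,
and each is the composite of $\tau o:d\to(i,\bb_{\le n-1})$ with a Segal map of
$\cR'$. They are therefore sent to weakly cartesian maps.
\end{proof}

\begin{prop}\label{propreplace}
For every Segal section $X$ over $\cR$ there are objectwise weak equivalences of
Segal sections $X\to X'\leftarrow X''$ with $X''$ bifibrant.
\end{prop}

\begin{proof}
We first construct $X\to X'$ with $X'$ fibrant, by induction over elementary
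extensions. At a new object $d$, choose a factorisation
\[
X(d)\sqcup_{L_dX}L_dX'\longrightarrow Z\longrightarrow M_dX'
\]
as a trivial cofibration followed by a fibration. By the choices made at earlier
stages, $X_d|_A\to X'_d|_A$ is a Reedy trivial cofibration of diagrams in $\cM(c)$;
no transition functors occur in it. So $L_dX\to L_dX'$, and hence $X(d)\to Z$, are
trivial cofibrations, and $Z$ satisfies (A1). If $n\ge1$, the maps
$X(d)\to X_d(\tau o)\to X'_d(\tau o)$ are weak equivalences, since the transition
functors preserve weak equivalences. Thus $Z\to X'_d(\tau o)$ is one too. By
Lemma \ref{lmextend} we may put $X'(d)=Z$.

Next we construct $X''\to X'$ by a second induction. At $d$, choose a factorisation
\[
L_dX''\longrightarrow Z\longrightarrow M_dX''\times_{M_dX'}X'(d)
\]
as a cofibration followed by a trivial fibration. Then $Z$ is cofibrant and
$Z\to M_dX''$ is a fibration. The diagram $X''_d$ is special on $B$, the diagram
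$X'_d$ is special on $J$, and the map between them on $B$ is an objectwise weak
equivalence. By Lemma \ref{lmkey}, $Z\to X'(d)$ is a weak equivalence. If $n\ge1$,
it follows by two-out-of-three that $Z\to X''_d(\tau o)$ is a weak equivalence. By
Lemma \ref{lmextend} we may put $X''(d)=Z$.
\end{proof}

\section{Higher-categorical comparison}\label{seccomp}

\subsection{Segal sections of cocartesian fibrations}

Let $F$ be a functor from $\cC$ to infinity-categories. It classifies a cocartesian
fibration $\cF\to\cC$ and a cartesian fibration $\pi:\cG\to\cC^\op$. Let
$\Sect_\cS(\cB,\cF)\subset\Fun_{/\cC}(\cB,\cF)$ be the full subcategory of functors
sending $\cS$ to cocartesian edges. Let
$\Seg_\cS(\cB,\cG)\subset\Fun_{/\cC^\op}(\bB,\cG)$ be the full subcategory of
functors that send Segal maps to cartesian edges and invert $\bb\to\bb_{\ge1}$
whenever $b_0\to b_1$ lies in $\cS$. The following is a reduced version of a result
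of \cite[\S3.2]{BAL}.

\begin{prop}\label{propinfty}
There is an equivalence $\Sect_\cS(\cB,\cF)\simeq\Seg_\cS(\cB,\cG)$, natural in
$(\cB,\cS)$.
\end{prop}

\begin{proof}
For a functor $U$ from $\cC$ to infinity-categories, let $\Nat(U,F)$ be the
infinity-category defined by $\Map(\cK,\Nat(U,F))\simeq\Map(\cK\times U,F)$. It is
the end of the infinity-categories $\Fun(U(c),F(c'))$ \cite[Proposition 5.1]{GHN}.

The free cocartesian fibration on $q:\cB\to\cC$ is
$\cB\times_\cC\Fun([1],\cC)\to\cC$ \cite[Theorem 4.5]{GHN}, and it is classified by
$c\mapsto\cB_c:=\cB\times_\cC\cC/c$. Dually, the free cartesian fibration on
$t:\bB\to\cC^\op$ is classified by the functor that sends $c$ to the category of
pairs $(\bb,f:t(\bb)\to c)$. Such a pair is exactly a simplex of $\cB_c$, and this
category is the simplicial replacement $\bB_c$ of $\cB_c$. The universal properties,
applied to $\cK\times\cB$ and $\cK\times\bB$ for all $\cK$, give
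\[
\Fun_{/\cC}(\cB,\cF)\simeq\Nat(\cB_\bullet,F),\qquad
\Fun_{/\cC^\op}(\bB,\cG)\simeq\Nat(\bB_\bullet,F).
\]
Here $\sigma:\cB\to\cF$ has components $\sigma_c(b,f)=f_!\sigma(b)$, and
$\xi:\bB\to\cG$ has components $\xi_c(\bb,f)=f_!\xi(\bb)$. In particular, $\sigma$
sends an edge to a cocartesian edge if and only if all lifts of that edge to the
$\cB_c$ are inverted by the $\sigma_c$. The same holds for $\xi$ and cartesian
edges.

The functors $h_{\cB_c}:\bB_c\to\cB_c$ are natural in $c$ and are localisations
along the Segal maps. A limit of fully faithful functors is fully faithful, with
essential image determined componentwise. Hence
$\Nat(\cB_\bullet,F)\to\Nat(\bB_\bullet,F)$ is fully faithful, and its essential
image consists of the $\xi$ such that every $\xi_c$ inverts the Segal maps. This is
the assertion for empty $\cS$.

Finally, $h_{\cB_c}$ sends a lift of $\bb\to\bb_{\ge1}$ to a lift of $b_0\to b_1$,
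and every lift of an edge of $\cB$ arises in this way with $\dim\bb=1$. The two
conditions involving $\cS$ therefore correspond. All the constructions are natural
in $\cB$.
\end{proof}

\subsection{Strictification}

We begin with the inductive step, in the notation of \S\ref{subsecmatch}.

\begin{lemma}\label{lmlocal}
Let $\lambda:\cM\to\cN$ be a localisation of a model category along its weak
equivalences. Let $A$ be a finite poset, $B=J_{>o}$, and $Y:A\star B\to\cM$ a diagram
that is Reedy cofibrant on $A$ and special on $B$. Let $\zeta\in\Fill(\lambda Y)$,
and if $n\ge1$ assume that its edge from the centre to $\tau o$ is an equivalence.
Then $\zeta$ is equivalent to the filler defined by a factorisation
\[
\varinjlim\nolimits_AY\longrightarrow Z\longrightarrow\varprojlim\nolimits_BY
\]
of the canonical map as a cofibration followed by a fibration.
\end{lemma}

\begin{proof}
Choose an objectwise weak equivalence $Y|_B\to Y'$ with $Y'$ Reedy fibrant. Then
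$Y'$ is special. Extend it to $A\star B$ by $Y'|_A=Y|_A$, and put
\[
P=\varinjlim\nolimits_AY,\qquad Q=\varprojlim\nolimits_BY,\qquad
Q'=\varprojlim\nolimits_BY'.
\]
The map $Y\to Y'$ gives a diagram on $A\star(B\times[1])$, so
Lemma \ref{lmtransport} provides an equivalence
$\Fill(\lambda Y)\simeq\Fill(\lambda Y')$. It takes the filler defined by a
factorisation $P\to W\to Q$ to the one defined by $P\to W\to Q'$. Let $\zeta'$ be
the image of $\zeta$.

By Proposition \ref{propmodel}(3) and its dual, $P$ is cofibrant, $Q'$ is fibrant,
and the corresponding cones remain a colimit and a limit in $\cN$. So all four maps
\[
\cN_{A/}\leftarrow\cN_{A^\triangleright/}\to\cN_{\lambda P/},\qquad
\cN_{/B}\leftarrow\cN_{/B^\triangleleft}\to\cN_{/\lambda Q'},
\]
formed using $\lambda Y'$, are trivial fibrations. Taking slices on the other side
gives trivial fibrations
\[
\Fill(\lambda Y')\longleftarrow\cN_{A^\triangleright/\,/B^\triangleleft}
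\longrightarrow\cN_{\lambda P/\,/\lambda Q'}.
\]
They are compatible with the functors from the category $P/\cM/Q'$ of
factorisations of $P\to Q'$. Now apply Proposition \ref{propmodel}(4) to $Q'$, and
then its dual to the cofibrant object $P$ of $\cM/Q'$. We find that
$P/\cM/Q'\to\cN_{\lambda P/\,/\lambda Q'}$ is a localisation, and in particular is
essentially surjective. Hence $\zeta'$ is equivalent to the filler of some
factorisation $P\to Z'\to Q'$. Factoring the second map as a trivial cofibration
followed by a fibration, we may assume that $Z'\to Q'$ is a fibration.

If $n\ge1$, then $Z'\to Y'(\tau o)$ is a weak equivalence, by the hypothesis on
$\zeta$ and the last assertion of Lemma \ref{lmtransport}. So setting $Y'(o)=Z'$
gives a special diagram on $J$. By Lemma \ref{lmkey}, $Q\times_{Q'}Z'\to Z'$ is a
weak equivalence. Therefore the filler of $P\to Q\times_{Q'}Z'\to Q$ has image
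equivalent to $\zeta'$, and so it is equivalent to $\zeta$. It remains to factor
$P\to Q\times_{Q'}Z'$ as a cofibration $P\to Z$ followed by a trivial fibration,
which does not change the equivalence class of the filler.
\end{proof}

We return to the ample opfibration $\cE\to\cC$ and take $F(c)=L\cE(c)$. The
cocartesian fibration classified by $F$ is the localisation $L\cE\to\cC$ of $\cE$
along the fibrewise weak equivalences \cite[Proposition 2.1.4]{HIN}. Let
$\pi:\cG\to\cC^\op$ be the cartesian fibration classified by $F$. Unstraightening
the transformation $\cE(c)\to F(c)$ gives a functor
\[
\gamma:\cE^\top\longrightarrow\cG
\]
over $\cC^\op$ that preserves cartesian edges and is a localisation on each fibre.

By Lemma \ref{lmample}, each $\gamma_c:\cE(c)\to\cG(c)$ extends to a localisation
$\lambda_c:\cM(c)\to\cG(c)$. The extension can be chosen strictly, since restriction
of functors along $\cE(c)\subset\cM(c)$ is an isofibration. By
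Proposition \ref{propmodel}(1), $\gamma_c$ inverts only weak equivalences. Hence a
map of $\cE^\top$ is weakly cartesian if and only if its image in $\cG$ is
cartesian.

\begin{prop}\label{proplift}
Let $I$ be a locally finite Reedy category, $I_0\subset I$ a closed subcategory, and
$\xi:I\to\Seg(\cB,\cG)$ a functor, viewed as a functor $I\times\bB\to\cG$. Let $X$
be a bifibrant Segal section over $I_0\times\bB$ with
$\gamma X=\xi|_{I_0\times\bB}$. Then $X$ extends to a bifibrant Segal section over
$I\times\bB$ such that $\gamma X\simeq\xi$ over $\cC^\op$.
\end{prop}

\begin{proof}
For a simplicial set $U$ over $\cC^\op$ write $\Sigma(U)=\Fun_{/\cC^\op}(U,\cG)$.
Since $\pi$ is a categorical fibration, $\Sigma$ takes monomorphisms to categorical
fibrations and homotopy pushouts to homotopy pullbacks.

We extend $X$, together with an equivalence $\eta:\gamma X\to\xi$, along a sequence
of elementary extensions. On $I_0\times\bB$ we take $\eta$ to be the identity, and
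at limit stages we take unions. Suppose that $X$ and $\eta$ are defined over $\cR'$,
and let $\cR''$ be obtained by adding $d$. We use Notation \ref{ntnlocal}.

Lift $\eta$ along $\Sigma(\cR'')\to\Sigma(\cR')$ to an equivalence
$\eta':\xi'\to\xi|_{\cR''}$. Then $\xi'$ extends $\gamma X$. Its restriction to
$A\star\{d\}\star B$ is thus an object of $\Fill(\gamma u_1)$, where $u$ is as in
\eqref{equ}. If $n\ge1$, its edge from the centre to $\tau o$ is the image of a
Segal map, and so is cartesian. Lemma \ref{lmtransport}, applied to $\gamma u$ with
the centre lying over $c$, gives an equivalence
\begin{equation}\label{eqfill}
\Fill(\gamma u_1)\simeq\Fill(\gamma u_0)=\Fill(\lambda_cX_d),
\end{equation}
where the last term is formed in the fibre $\cG(c)$. Let $\zeta$ be the image of our
filler. A cartesian edge in a fibre is an equivalence, so in view of
Lemma \ref{lmextend}(1) we may apply Lemma \ref{lmlocal} to $X_d$ and $\zeta$.

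We obtain a factorisation $L_dX\to Z\to M_dX$, as a cofibration followed by a
fibration, whose filler is equivalent to $\zeta$. In particular $Z$ is cofibrant
and, if $n\ge1$, the map $Z\to X_d(\tau o)$ is a weak equivalence. By
Lemma \ref{lmextend}(2), it defines a bifibrant Segal section $\bar X$ over $\cR''$
extending $X$.

The same factorisation extends $u$ to a functor
$A\star[0]\star(B\times[1])\to\cE^\top$. Under \eqref{eqfill}, its filler therefore
corresponds to the restriction of $\gamma\bar X$. So $\gamma\bar X$ and $\xi'$
restrict to equivalent objects of $\Fill(\gamma u_1)$. The evident functors
$(A\star[0]\star B)\times[m]\to A\star[m]\star B$ map $\Fill(\gamma u_1)$,
identically on objects, to the fibre of
$\Sigma(A\star\{d\}\star B)\to\Sigma(A\star B)$ over $\gamma u_1$. By
Lemma \ref{lmpushout}, the fibre of $\Sigma(\cR'')\to\Sigma(\cR')$ over $\gamma X$
maps to that fibre by an equivalence. Hence there is an equivalence
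$\gamma\bar X\to\xi'$ that restricts to the identity over $\cR'$. Compose it with
$\eta'$ by filling an inner horn over the degenerate triangle on $\eta$. The result
is an equivalence $\gamma\bar X\to\xi|_{\cR''}$ that extends $\eta$.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{thmmain}
Let $\cE\to\cC$ be an ample opfibration, $\cB$ a small infinity-category over $\cC$,
and $\cS$ a set of edges of $\cB$. Then the comparison functor
\[
L\DSect_\cS(\cB,\cE)\xrightarrow{\ \iota^*\ }L\Seg_\cS(\cB,\cE^\top)
\xrightarrow{\ \gamma\circ-\ }\Seg_\cS(\cB,\cG)\simeq\Sect_\cS(\cB,L\cE)
\]
is an equivalence. It commutes with restriction along the functors $\cB'\to\cB$
over $\cC$ that send a set of edges $\cS'$ to $\cS$.
\end{thm}

\begin{proof}
Each of the three functors commutes with restriction. By Lemma \ref{lmreduced} and
Proposition \ref{propinfty}, only the middle one remains to be treated. Put
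$\cA=\Seg_\cS(\cB,\cE^\top)$ and $\cD=\Seg_\cS(\cB,\cG)$, and let $\Phi:\cA\to\cD$ be
composition with $\gamma$. The maps inverted by $\Phi$ are exactly the objectwise
weak equivalences. A reduced Segal section $X$ lies in $\cA$ if and only if
$\gamma X$ lies in $\cD$. So local constancy holds automatically for all the
sections constructed below. We check the conditions of Proposition \ref{propcrit}.

Condition (1) is Proposition \ref{proplift} for $I=\bD$, $I_0=\emptyset$ and
$\xi=h_\cD$.

For (2), let $X_0,X_1:\bA\to\cA$ satisfy $\Phi X_0\simeq\Phi X_1$. By
Proposition \ref{propreplace}, we may assume that both are bifibrant as Segal
sections over $\bA\times\bB$. Let $V$ be the Reedy category $0\leftarrow v\to1$, in
which both maps lower the degree. Map it to $[1]$ by fixing $0$ and $1$ and sending
$v$ to $0$. An equivalence $\Phi X_0\to\Phi X_1$ then gives
\[
\xi:V\times\bA\longrightarrow[1]\times\bA\longrightarrow\cD.
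\]
Apply Proposition \ref{proplift} with $I=V\times\bA$ and $I_0=\{0,1\}\times\bA$. We
obtain a span $X_0\leftarrow X_v\to X_1$ of functors $\bA\to\cA$ whose image under
$\Phi$ is equivalent to $\xi$. Both its maps are inverted by $\Phi$, so they are
natural weak equivalences.
\end{proof}

\begin{corr}\label{corpres}
Assume in addition that the $\cM(c)$ are combinatorial, that each $f_!$ is the
restriction of an accessible functor $\cM(c)\to\cM(c')$, and that the transition
functors of $L\cE$ along $q(\cS)$ preserve limits. Then $L\DSect_\cS(\cB,\cE)$ is
presentable.
\end{corr}

\begin{proof}
Consider a cocartesian fibration over a small infinity-category, with presentable
fibres and accessible transition functors. By the presentability theorem of
\cite[\S3.2]{BAL}, its $\cS$-cocartesian sections form a presentable
infinity-category if the transition functors along $\cS$ preserve limits. The
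fibres $L\cE(c)\simeq L\cM(c)$ are presentable. By Theorem \ref{thmmain}, we only
have to check that the transition functors of $L\cE$ are accessible.

By \cite[Proposition 2.3]{DUG}, there are a bifibrant replacement functor
$R:\cM(c)\to\cE(c)$ and a regular cardinal $\kappa$ such that
$f_!R:\cM(c)\to\cM(c')$ preserves $\kappa$-filtered colimits, and such that these
colimits are homotopy colimits in both model categories. The functor $f_!R$
preserves weak equivalences and induces the transition functor of $L\cE$. Diagrams
in $L\cM(c)$ indexed by a $\kappa$-filtered poset come from diagrams in $\cM(c)$,
and homotopy colimits compute their colimits
\cite[Propositions 1.3.4.24 and 1.3.4.25]{HA}. So the transition functor preserves
$\kappa$-filtered colimits.
\end{proof}

The descent statement for resolutions of \cite[\S4]{BAL} extends as well.

\begin{corr}
If $\cB'\to\cB$ is a localisation of a small infinity-category along $W$, then
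restriction induces an equivalence $L\DSect(\cB,\cE)\simeq L\DSect_W(\cB',\cE)$.
\end{corr}

\begin{proof}
An edge of $L\cE$ over an isomorphism is cocartesian if and only if it is an
equivalence. So $\Sect(\cB,L\cE)\simeq\Sect_W(\cB',L\cE)$, and
Theorem \ref{thmmain} applies.
\end{proof}

\begin{rem}\label{remcounter}
The comparison functor is defined without ampleness, but it can then fail to be an
equivalence. Let $P$ be a finite poset whose nerve is a circle, and let
$\cC=P^\triangleright$, with cone point $\omega$. Let the fibres over $P$ be points.
Let $\cE(\omega)$ be the full subcategory of simplicial sets on the Kan complexes
and the single object $x=\partial\Delta^2$, and let the transition functors select
$x$. The functor $\mathrm{Ex}^\infty$ shows that $L\cE(\omega)$ is the
infinity-category of spaces.

A map from a Kan complex to $x$ is constant on components, and a weak equivalence
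$x\to x$ is monotone and surjective on vertices. So the only weak equivalence in
$\cE(\omega)$ with target $x$ is the identity. A reduced Segal section is therefore
constant, with value $x$, on the strings that meet both $P$ and $\omega$. Since $P$
is connected, restriction to $\{p\}^\triangleright\subset\cC$, for any $p\in P$, is
an isomorphism of the categories of reduced Segal sections. On sections of $L\cE$,
this restriction is the forgetful functor from spaces under $|P|\times x$ to spaces
under $x$, which is not an equivalence. So the comparison fails over $\cC$ or over
$\{p\}^\triangleright$.
\end{rem}

\section{Algebras and coalgebras}\label{secalg}

Let $(\cM,\otimes,\bI)$ be a symmetric monoidal model category in the sense of
\cite[Definition 4.2.6]{HOV}. Thus the monoidal structure is closed, the
pushout-product axiom holds, and there is a cofibrant replacement $\bI'\to\bI$ such
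that $\bI'\otimes X\to X$ is a weak equivalence for all cofibrant $X$.

Let $\cV\subset\cM$ be the full subcategory of objects that are cofibrant or receive
a trivial cofibration from $\bI$. When $\bI$ is cofibrant, these are just the
cofibrant objects. For related ways of handling a non-cofibrant unit, see
\cite{MUR}.

\begin{lemma}\label{lmunit}
The subcategory $\cV$ is ample, contains $\bI$ and is closed under $\otimes$. The
functor $\otimes:\cV\times\cV\to\cV$ preserves weak equivalences.
\end{lemma}

\begin{proof}
Clearly $\bI\in\cV$, and condition (A1) alone implies membership in $\cV$. Let
$\bI\to U$ be a trivial cofibration. If $X$ is cofibrant, then $X\to U\otimes X$ is a
trivial cofibration, so $U\otimes X$ is cofibrant. If $\bI\to U'$ is another trivial
cofibration, then so are both maps $\bI\to U\sqcup_\bI U'\to U\otimes U'$. Hence
$\cV$ is closed under $\otimes$.

For every $X\in\cV$, the map $\bI'\otimes X\to X$ is a weak equivalence with
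cofibrant source. For $X=U$ as above, this follows by two-out-of-three from the
trivial cofibrations $\bI\to U$ and $\bI'\to\bI'\otimes U$. Applying this twice shows
that on $\cV\times\cV$ the functor $X\otimes Y$ is naturally weakly equivalent to
$(\bI'\otimes X)\otimes(\bI'\otimes Y)$. The latter preserves weak equivalences by
Ken Brown's lemma.
\end{proof}

It follows that $\cV^\otimes\to\Gamma$ and $(\cV^\op)^\otimes\to\Gamma$ are ample
opfibrations, where we take a small skeleton of $\Gamma$. Since localisation commutes
with finite products, $L(\cV^\otimes)$ is a symmetric monoidal infinity-category. Its
underlying infinity-category is $L\cV\simeq L\cM$. For a cofibrant unit this is the
usual symmetric monoidal structure on $L\cM$ \cite[\S4.1.7]{HA}, and in general we
take it as the definition.

Localisation also commutes with opposites, so $L((\cV^\op)^\otimes)$ is the induced
symmetric monoidal structure on $(L\cM)^\op$. As usual, coalgebras are defined by
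$\Coalg_\cO(L\cM)=\Alg_\cO((L\cM)^\op)^\op$.

\begin{thm}\label{thmalg}
Let $\cM$ be a symmetric monoidal model category.
\begin{enumerate}
\item For a small infinity-operad $\cO^\otimes\to\Gamma$ with set of inert maps $In$,
\begin{align*}
\Alg_\cO(L\cM)&\simeq L\DSect_{In}(\cO^\otimes,\cV^\otimes),\\
\Coalg_\cO(L\cM)&\simeq L\DSect_{In}(\cO^\otimes,(\cV^\op)^\otimes)^\op.
\end{align*}
\item For a small symmetric monoidal infinity-category $\cP^\otimes\to\Gamma$ with
set of cocartesian edges $\cS$, the infinity-category of symmetric monoidal functors
$\cP\to L\cM$ is equivalent to $L\DSect_\cS(\cP^\otimes,\cV^\otimes)$.
\end{enumerate}
These equivalences are compatible with restriction in $\cO$ and in $\cP$.
\end{thm}

\begin{proof}
By definition \cite[\S2.1.3]{HA}, algebras are the functors over $\Gamma$ that send
inert maps to cocartesian edges, and symmetric monoidal functors are those that
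preserve all cocartesian edges. Apply Theorem \ref{thmmain} to the two ample
opfibrations above, with $\cB=\cO^\otimes$ or $\cB=\cP^\otimes$.
\end{proof}

\begin{rem}
In the coalgebra case, the span attached to a map $f:b\to b'$ becomes a cospan
$X(b')\to X(f)\xleftarrow{\sim}f_!X(b)$ in a power of $\cV$. A comultiplication thus
lands in an object that receives a weak equivalence from the tensor product. For
this reason the result does not conflict with the scarcity of strict coalgebras in
spectra \cite{PES}. Part (2) covers structures that mix operations and
cooperations, such as algebras over props.
\end{rem}

\end{document}
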